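\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ker}{\operatorname{Ker}}

\begin{document}
\title{Automorphism-invariant modules and square-zero endomorphisms
of their injective hulls}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Short proofs are given of three theorems of Er, Singh and Srivastava:
an automorphism-invariant module is the direct sum of a
quasi-injective module and a square-free module orthogonal to it; a
prime, right nonsingular, right automorphism-invariant ring is right
self-injective; and automorphism-invariance is equivalent to
pseudo-injectivity. Each theorem is derived, independently of the
other two, from three elementary lemmas. Neither closed submodules nor
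the structure theory of regular self-injective rings is needed.
\end{abstract}

\section{Introduction and Preliminaries}

\noindent Rings have an identity, and modules are unital right modules
over a ring $R$. A module $M$ is automorphism-invariant if
$u(M)\subseteq M$ for all automorphisms $u$ of its injective hull
$E(M)$. It is pseudo-injective if each monomorphism from a submodule
of $M$ to $M$ is the restriction of an endomorphism of $M$. The first
condition goes back to Dickson and Fuller \cite{DF}, and was named and
studied over general rings by Lee and Zhou \cite{LZ}. Er, Singh and
Srivastava proved the following in \cite[Theorems 3, 8 and 16]{ESS}:

\begin{itemize}
\item[(T1)] An automorphism-invariant module is the direct sum of two
orthogonal, relatively injective modules, one quasi-injective and the
other square-free.
\item[(T2)] A prime, right nonsingular, right automorphism-invariant
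ring is right self-injective.
\item[(T3)] Automorphism-invariance and pseudo-injectivity are
equivalent.
\end{itemize}

\noindent Here (T2) settled questions of Clark and Huynh \cite{CH} and
of Singh and Srivastava \cite{SS}, while (T3) settled one from
\cite{LZ}.

The proof of (T1) in \cite{ESS} is carried out inside $M$. Several
submodules must be shown to be closed, and then to be direct summands,
with the help of results from \cite{LZ} and \cite{SS}. Both (T2) and
(T3) are deduced from (T1) and further lemmas. Guil Asensio, Keskin
T\"ut\"unc\"u and Srivastava later obtained a version of (T1) for
general envelopes \cite[Theorem 3.12]{GKS}. With Kalebo\u{g}az, and
building on \cite{GQS}, they gave a second proof of (T3) by extending
monomorphisms to sums of automorphisms of $E(M)$
\cite[Theorem 2.2]{GKKS}. Their method needs the regularity and
self-injectivity of $\End(E(M))$ modulo its radical, lifting of
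idempotents, Kaplansky's theory of types, and theorems on sums of two
units. Tuganbaev extended (T2) to indecomposable rings
\cite[Corollary 2.7]{T}, starting from the results of \cite{ESS}.

We prove (T1), (T2) and (T3) in full, using only Zorn's lemma and the
basic properties of injective hulls. There are two sources of
simplification. First, we make every decomposition in an injective
module, where splitting is automatic, and return to $M$ by the single
identity of Lemma \ref{corner}. Second, (T2) and (T3) turn out not to
require (T1). For (T3), the kernel of one component of the given
monomorphism does the work of the orthogonal decomposition.

Some ingredients are borrowed. The maximal choices in Lemma \ref{half}
and Theorem \ref{dec} are those of \cite[Theorem 3]{ESS}, moved to the
hull; such decompositions of injective modules are standard (cf.\
\cite{MM}), as is Lemma \ref{sf}$(ii)$. Lemma \ref{corner} is a
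familiar kind of Peirce computation. It extends the argument of
\cite[Lemma 7]{SS}, where the projections onto two isomorphic summands
are obtained as products of square-zero maps. The plan of proving (T3)
through sums of automorphisms is that of \cite{GKKS}.

Two modules are orthogonal when no nonzero module embeds in both. A
module is square-free when any two of its submodules with zero
intersection are orthogonal. Modules $X$ and $Y$ are relatively
injective when every homomorphism from a submodule of either one to
the other extends to the whole of the former; for $X=Y$ this defines
quasi-injectivity. We use freely that a submodule of an injective
module $E$ has an injective hull inside $E$, which is a direct summand,
and that a monomorphism $N\to E$ extends to a monomorphism on any
essential extension of $N$. About nonsingular modules we need only
this:
\begin{equation}\label{ns}
\text{if $U$ and $V$ are orthogonal and $V$ is nonsingular, then
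$\Hom(U,V)=0$.}
\end{equation}
Indeed, a map $U\to V$ is not monic on any nonzero submodule, so its
kernel is essential and its image is singular.

For an injective module $E$, let $\Sigma(E)$ be the set of finite sums
of automorphisms of $E$. It is a subring of $\End(E)$. It contains
every $n$ with $n^2=0$, since $n=(1+n)+(-1)$. An automorphism-invariant
module $M$ is mapped into itself by every element of $\Sigma(E(M))$.

\section{Splitting an automorphism-invariant module}

We begin with the three lemmas on which all the proofs rest.

\begin{lemma}\label{corner}
Let $E$ be injective, and let $e$ be an idempotent of $S=\End(E)$ such
that $eE$ embeds in $(1-e)E$. Then $se\in\Sigma(E)$ for all $s\in S$.
\end{lemma}

\emph{Proof.} The embedding splits because $eE$ is injective, so
$e=ba$ with $a\in(1-e)Se$ and $b\in eS(1-e)$. Then
\[
se=(1-e)se+(esb)\,a,
\]
and each of $(1-e)se$, $esb$ and $a$ has square zero. \qed

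\begin{lemma}\label{half}
Every injective module has the form $A\oplus B\oplus C$, where
$A\cong B$ and $C$ is square-free.
\end{lemma}

\emph{Proof.} Take a maximal independent set of nonzero submodules of
the form $A_i\oplus B_i$ with $A_i\cong B_i$. Inside the given module,
let $A$ and $B$ be injective hulls of $\bigoplus A_i$ and
$\bigoplus B_i$. Then $A\cong B$ and $A\cap B=0$. The injective
submodule $A\oplus B$ has a direct complement $C$, which is
square-free by maximality. \qed

\begin{lemma}\label{sf}
Let $C$ be a square-free module.
\begin{itemize}
\item[(i)] If $U\oplus V\subseteq C$, then a homomorphism defined on
$U\oplus V$ which is monic on $U$ and on $V$ is monic.
\item[(ii)] If $C$ is injective, then every monomorphism $h:C\to C$ is
an automorphism.
\end{itemize}
\end{lemma}

\emph{Proof.} $(i)$ The kernel meets $U$ and $V$ trivially, so the two
projections embed it in both $V$ and $U$. Hence it is zero.

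$(ii)$ Write $C=h(C)\oplus L$. Since $h$ embeds $L$ in $h(C)$, we have
$L=0$. \qed

\medskip
The complete statement of (T1) is as follows.

\begin{theorem}[{\cite[Theorem 3]{ESS}}]\label{dec}
Every automorphism-invariant module $M$ can be written as $X\oplus Y$,
with $X$ quasi-injective, $Y$ square-free, and $X$ orthogonal to $Y$.
For any such decomposition:
\begin{itemize}
\item[(i)] $X$ and $Y$ are relatively injective.
\item[(ii)] When $M$ is nonsingular, $\Hom(X,Y)$ and $\Hom(Y,X)$
vanish, and so does $\Hom(D_1,D_2)$ for all submodules $D_1,D_2$ of
$Y$ with $D_1\cap D_2=0$.
\end{itemize}
\end{theorem}

\emph{Proof.} Write $E=E(M)=A\oplus B\oplus C$ as in Lemma \ref{half}.
Among the monomorphisms from submodules of $C$ to $A\oplus B$, choose
$t:D\to A\oplus B$ maximal under extension. As $t$ extends to a
monomorphism on a hull of $D$ in $C$, the module $D$ is injective.
Write $C=D\oplus Q$ and put $P=A\oplus B\oplus D$.

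No nonzero submodule $Z$ of $Q$ embeds in $A\oplus B$, for otherwise
Lemma \ref{sf}$(i)$ would extend $t$ to a monomorphism on $D\oplus Z$.
Thus a submodule of $P$ which embeds in $Q$ meets $A\oplus B$
trivially. It then embeds in $D$ as well as in $Q$, so it is zero,
$C$ being square-free. Hence $P$ and $Q$ are orthogonal.

Let $p$ be the projection onto $P$ along $Q$. It is the sum of the
projections of $E=A\oplus B\oplus D\oplus Q$ onto $A$, $B$ and $D$.
Each of these three modules embeds in the sum of the other two, so
Lemma \ref{corner} gives
\[
sp(M)\subseteq M\qquad\text{for all } s\in\End(E).
\]
Taking $s=1$, we get $M=X\oplus Y$ with $X=M\cap P$ and $Y=M\cap Q$.
Here $Y$ is square-free and orthogonal to $X$. A homomorphism from a
submodule of $X$ to $X$ extends to some $s\in\End(E)$. Then $psp$ also
extends it, and maps $X$ into $M\cap P=X$. So $X$ is quasi-injective.

$(i)$ For any decomposition $M=X\oplus Y$ we have $E=E(X)\oplus E(Y)$.
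Extend a homomorphism from a submodule of $X$ to $Y$ to a map
$E(X)\to E(Y)$, and then by zero on $E(Y)$. The resulting endomorphism
has square zero, so it maps $X$ into $M\cap E(Y)=Y$. The same applies
with $X$ and $Y$ interchanged.

$(ii)$ Each pair of modules in question is orthogonal, so \eqref{ns}
applies. \qed

\section{Prime nonsingular automorphism-invariant rings}

For (T2) we show directly that every endomorphism of $E(R_R)$ is a sum
of automorphisms.

\begin{theorem}[{\cite[Theorem 8]{ESS}}]\label{prime}
Let $R$ be a prime ring such that $R_R$ is nonsingular and
automorphism-invariant. Then $R_R$ is injective.
\end{theorem}

\emph{Proof.} For nonzero right ideals $U$ and $V$ we have $VU\neq0$,
so left multiplication by some element of $V$ is a nonzero map
$U\to V$. By \eqref{ns}, $U$ and $V$ are not orthogonal. Intersecting
with $R$, we see that no two nonzero submodules of $E=E(R_R)$ are
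orthogonal. So, if $E=A\oplus B\oplus C$ as in Lemma \ref{half}, every
nonzero submodule of $C$ is essential in $C$. Let $s\in\End(E)$.

Suppose $A\neq0$. If $C\neq0$, then some nonzero, hence essential,
submodule of $C$ embeds in the injective module $A$. Thus $C$ embeds
in $A$ in any case. Lemma \ref{corner} now applies to the projections
onto $A$, $B$ and $C$. Their sum is $1$, so $s\in\Sigma(E)$.

Suppose $A=0$, so that $E=C$. Since $\Ker(s)\cap\Ker(1-s)=0$, one of
$s$ and $1-s$ is monic, and hence an automorphism by Lemma
\ref{sf}$(ii)$. Again $s\in\Sigma(E)$.

Thus $s(R)\subseteq R$ for all $s\in\End(E)$. By injectivity, every
element of $E$ is $s(1)$ for some $s$. Therefore $E=R$. \qed

\section{Monomorphisms extend to sums of automorphisms}

The next statement is implicit in the proof of
\cite[Theorem 2.2]{GKKS}; see also \cite[Lemma 2.3]{GKS}. The type
theory used there shows that three automorphisms suffice. No bound is
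needed for (T3), and without one the argument is elementary.

\begin{theorem}\label{ext}
Let $N$ be a submodule of an injective module $E$. Every monomorphism
$f:N\to E$ is the restriction of an element of $\Sigma(E)$.
\end{theorem}

\emph{Proof.} After extending $f$ to a hull of $N$, we may assume that
$E=N\oplus K$. Write $N=A\oplus B\oplus C$ as in Lemma \ref{half}, put
$P=A\oplus B\oplus K$, and let $\pi:E\to C$ be the projection along
$P$. Write $C=D\oplus Q$, where $D$ is an injective hull of
\[
W=\Ker(\pi f|_C).
\]
Since $f$ embeds $W$ in the injective module $P$, the module $D$ also
embeds in $P$. Hence Lemma \ref{corner} applies to the projections
$e_A$, $e_B$, $e_D$ of $E=A\oplus B\oplus K\oplus D\oplus Q$.

Define $u\in\End(E)$ to be the identity on $P\oplus D$ and $f$ on $Q$.
Then $\pi u$ is monic on $D$, and also on $Q$ because $Q\cap W=0$. By
Lemma \ref{sf}, $\pi u|_C$ is an automorphism of $C$. So $u$ is the
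identity on $P$ and induces an automorphism of $E/P$, which makes it
an automorphism of $E$. If $s\in\End(E)$ is any extension of $f$, then
\[
u+(s-u)(e_A+e_B+e_D)
\]
lies in $\Sigma(E)$ by Lemma \ref{corner}. It agrees with $s$ on
$A\oplus B\oplus D$ and with $u$ on $Q$, and therefore with $f$ on
$N$. \qed

\begin{theorem}[{\cite[Theorem 16]{ESS}}]\label{pseudo}
For any module $M$, automorphism-invariance is equivalent to
pseudo-injectivity.
\end{theorem}

\emph{Proof.} By Theorem \ref{ext}, a monomorphism from a submodule of
$M$ to $M$ extends to an element of $\Sigma(E(M))$. If $M$ is
automorphism-invariant, this element restricts to an endomorphism of
$M$.

The converse is in \cite{LZ}; we include the usual argument, which
follows that of Johnson and Wong \cite{JW} for quasi-injective
modules. Let $M$ be pseudo-injective and let $u$ be an automorphism of
$E(M)$. The restriction of $u$ to $N=M\cap u^{-1}(M)$ extends to some
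$g\in\End(M)$. If $m\in M$ and $(u-g)(m)\in M$, then $m\in N$, so
$(u-g)(m)=0$. Thus $(u-g)(M)$ meets the essential submodule $M$
trivially, and is zero. Hence $u(M)=g(M)\subseteq M$. \qed

\medskip
A simple ring is prime, and its right singular ideal, being proper, is
zero. So Theorems \ref{prime} and \ref{pseudo} recover the answers
given in \cite{ESS} to the questions of \cite{SS} and \cite{CH}.

\begin{corollary}
If $R$ is a simple ring and $R_R$ is automorphism-invariant or
pseudo-injective, then $R_R$ is injective.
\end{corollary}

\end{document}
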